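\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue,urlcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\QGr}{\operatorname{QGr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\QFl}{\mathrm{QFl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Comp}{\mathrm{Comp}}
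\newcommand{\Des}{\operatorname{Des}}
\newcommand{\xl}{\mathbf{x}}
\newcommand{\suchthat}{\;|\;}

\title[Cohomology of the quasisymmetric Grassmannian]
{A short computation of the cohomology of the quasisymmetric Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergeron, Gagnon, Spink and Tewari gave two presentations of the integral
cohomology ring of the quasisymmetric Grassmannian in terms of quasisymmetric
polynomials. We prove both directly from the definition of the variety, without
equivariant cohomology, noncrossing partitions or forest polynomials. The
variety is covered by towers of $\PP^1$-bundles indexed by words. Choosing a
shortest word for each point gives an affine paving, and evaluating
quasisymmetric functions at Chern classes on the towers gives the first
presentation. The antipode turns it into the second.
\end{abstract}

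\maketitle

\section{Introduction}

The cohomology ring of the Grassmannian $\Gr(r;n)$ is the ring of symmetric
polynomials in $r$ variables, modulo the Schur polynomials whose shapes do not
fit in an $r\times(n-r)$ rectangle. Bergeron--Gagnon--Spink--Tewari~\cite{BGST}
found a reducible subvariety $\QGr(r;n)\subseteq\Gr(r;n)$ for which the same
statement holds with quasisymmetric polynomials and ribbon shapes. The purpose
of this paper is to give a short proof of their theorem.

Let $\alpha$ be a composition of $m=|\alpha|$ with $\ell(\alpha)$ parts, and
let $\Des(\alpha)$ be the set of its partial sums other than $m$. Gessel's
\emph{fundamental quasisymmetric function}~\cite{Ges84} is
\[
F_\alpha=\sum_{\substack{1\le i_1\le\cdots\le i_m\\
i_j<i_{j+1}\text{ for }j\in\Des(\alpha)}}x_{i_1}\cdots x_{i_m}.
\]
These form a $\ZZ$-basis of the ring $\QSym$. Setting $x_i=0$ for $i>k$ maps
$\QSym$ onto the ring $\QSym_k$ of quasisymmetric polynomials, and splitting
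the variables after $x_r$ embeds $\QSym_n$ in $\QSym_r\otimes\QSym_{n-r}$. The
ribbon of $\alpha\ne\emptyset$ has $\ell(\alpha)$ rows and
$|\alpha|-\ell(\alpha)+1$ columns. Let $\Comp_{r,n}$ consist of $\emptyset$ and
the compositions with at most $r$ rows and at most $n-r$ columns. Homology and
cohomology have integer coefficients throughout.

\begin{maintheorem}[{\cite[Theorem A]{BGST}}]
\label{main}
There are isomorphisms of graded rings
\[
H^\bullet(\QGr(r;n))
\cong\frac{\QSym_r}{\langle F_\alpha(x_1,\ldots,x_r)\suchthat
\alpha\notin\Comp_{r,n}\rangle}
\cong\frac{\QSym_r\otimes\QSym_{n-r}}{\langle f-f(0)\suchthat f\in\QSym_n\rangle},
\]
where each variable has cohomological degree $2$. The polynomials
$F_\alpha(x_1,\ldots,x_r)$ with $\ell(\alpha)\le r$ and
$\alpha\notin\Comp_{r,n}$ are a $\ZZ$-basis of the first ideal.
\end{maintheorem}

The variety is defined through the quasisymmetric flag variety $\QFl_n$ of
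Bergeron--Gagnon--Nadeau--Spink--Tewari. This is the union of the subvarieties
of the complete flag variety $\Fl_n$ that are built from the point $\Fl_1$ by
the operations $\PP_i$ of~\cite[\S3.2]{BGNST2}. We write the definition out in
full. Let $e_1,\ldots,e_n$ be the standard basis of $\CC^n$, let $e_i^\perp$ be
the span of the basis vectors other than $e_i$, and let
$\epsilon_i:\CC^{n-1}\to e_i^\perp$ insert a zero in position $i$.

\begin{defn}
\label{def:qgr}
Set $\QFl_1=\Fl_1$. For $n\ge2$, a flag $V_\bullet\in\Fl_n$ lies in $\QFl_n$ if
there are $i\in[n-1]$ and $V'_\bullet\in\QFl_{n-1}$ such that
\begin{equation}
\label{eq:qfl}
V_j=\epsilon_iV'_j\quad\text{for }j<i,
\qquad
V_j=\epsilon_iV'_{j-1}\oplus\langle e_i\rangle\quad\text{for }j>i.
\end{equation}
The \emph{quasisymmetric Grassmannian} is
$\QGr(r;n)=\{V_r\suchthat V_\bullet\in\QFl_n\}$.
\end{defn}

\subsection{Earlier work}

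The proof in~\cite{BGST}, the only earlier one we know, has four stages. It
paves $\QGr(r;n)$ by combining the paving of $\QFl_n$ from~\cite{BGNST2} with
an analysis of noncrossing partitions and their inversions. It describes the
equivariant cohomology by GKM theory. It obtains a basis from the double
fundamental polynomials of~\cite{BGNST1} and their localization formula.
Finally, it derives the second presentation from a reduction algorithm for
forest polynomials~\cite{NSTa}. We use none of these results. That route also
gives torus-equivariant refinements of Theorem~\ref{main}, which we do not
address.

Several of our ingredients have precedents. Our towers are versions, for
two-step flags, of the iterated $\PP^1$-bundles in~\cite{BGNST2,NSTb}, and our
cells are those of~\cite{BGST}. Nadeau--Spink--Tewari~\cite{NSTa,NSTb} showed
that pushing forward along such a bundle is a quasisymmetric divided
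difference, and that these operators extract the coefficients of the
$F_\alpha$. Lemma~\ref{lem:degree} is a form of their computation, which we
prove directly.

Gonzales--Le--Lowen~\cite{GLL} showed that the cohomology of a single toric
Richardson variety in the Grassmannian is a different truncation of $\QSym$.
They index cells by subwords of a binary string, and find the cup product from
the Fulton--Sturmfels formula for the class of the diagonal. Subwords are
central here too, but we need no toric geometry and no formula for a product
$F_\alpha F_\beta$.

\subsection{The argument}

To a word $u=u_0\cdots u_m$ we attach a smooth variety $B_u$. A point of $B_u$
determines a walk $U_0,U_1,\ldots,U_m$ in $\Gr(r;n)$, and $\QGr(r;n)$ is the
set of endpoints of all such walks. A shortest walk to a given endpoint
produces its reduced echelon basis, and this gives an affine paving.

We then evaluate $f\in\QSym$ at the classes $c_1(U_{j-1})-c_1(U_j)$ on $B_u$.
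On the locus where the walk stands still at step $j$, the $j$th class is zero,
and a quasisymmetric function ignores zeros among its arguments. The resulting
classes are therefore compatible with deleting letters from $u$. Together with
a homotopy and a degree computation, this shows that they come from
$\QGr(r;n)$. Along the way we recover the paving and the Kronecker duality
of~\cite[Theorems C and D]{BGST}.

Besides Schubert cells and the cohomology of a projective bundle, the proof
uses only the standard Facts~\ref{fact:paving}, \ref{fact:qsym}
and~\ref{fact:antipode}.

\subsection{Outline}
Section~\ref{sec:words} introduces words and their towers.
Section~\ref{sec:qgr} covers $\QGr(r;n)$ by towers and paves it.
Section~\ref{sec:cohomology} proves Theorem~\ref{main}. When $r=n$ the variety
is a point and the theorem is immediate, so from now on $0\le r<n$.

\section{Words and towers}
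\label{sec:words}

In this section we define the words that index our constructions, and attach an
iterated $\PP^1$-bundle to each of them.

\subsection{Words, compositions, and subsets}

Call the letters $1,\ldots,r$ \emph{small} and the letters $r+1,\ldots,n$
\emph{large}. These are the two \emph{types} of letter.

\begin{defn}
A \emph{word} is a sequence $u=u_0u_1\cdots u_m$ of distinct letters, with
$m\ge0$, in which $u_0$ is large, the small letters increase, and the large
letters decrease. It is \emph{proper} if $m=0$ or $u_m$ is small. It is
\emph{packed} if it is proper and its letters form an interval containing
$r+1$.
\end{defn}

Let $u$ be proper. Write $\alpha(u)$ for the composition of $m$ whose partial
sums are the $j$ with $u_j$ small. If $m>0$, cut $u=L_1S_1\cdots L_kS_k$ into
maximal runs $L_p$ of large letters and $S_p$ of small letters, and let $b_p$
and $a_p$ be the first letters of $L_p$ and $S_p$. If $m=0$, put $k=0$. Define
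\[
A(u)=([r]\setminus\{a_1,\ldots,a_k\})\cup\{b_1,\ldots,b_k\}.
\]

\begin{lem}
\label{lem:words}
The maps $w\mapsto\alpha(w)$ and $w\mapsto A(w)$ are bijections from the packed
words to $\Comp_{r,n}$ and to $\binom{[n]}{r}$. If $u$ is proper, $w$ is packed
and $A(u)=A(w)$, then each run $L_p$ or $S_p$ of $u$ is a subset of the
corresponding run of $w$.
\end{lem}

\begin{proof}
The one-letter word $r+1$ corresponds to $\emptyset$ and to $[r]$. Any other
packed word is determined by $\alpha$, and has $\ell(\alpha)$ small letters and
$|\alpha|-\ell(\alpha)+1$ large letters. There are enough letters available
exactly when $\alpha\in\Comp_{r,n}$.

A set $A\ne[r]$ determines $a_1<\cdots<a_k$ and $b_1>\cdots>b_k$. Put
$a_{k+1}=r+1$ and $b_{k+1}=r$. A proper word with this set has
$S_p\subseteq\{a_p,\ldots,a_{p+1}-1\}$ and
$L_p\subseteq\{b_{p+1}+1,\ldots,b_p\}$. Equality for all $p$ gives the unique
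packed one.
\end{proof}

We write $w_\alpha$ for the packed word corresponding to
$\alpha\in\Comp_{r,n}$.

\subsection{Towers}
\label{sec:towers}

A \emph{pair} $(U,W)$ consists of subspaces $U\subset W\subseteq\CC^n$ of
dimensions $r$ and $r+1$. For a letter $i$, an \emph{$i$-move} takes $(U,W)$ to
any pair $(U',W')$ such that
\[
\begin{aligned}
U'&=U&&\text{and}& W'&\subseteq W+\langle e_i\rangle&&\text{if $i$ is large,}\\
W'&=W&&\text{and}& U'&\supseteq U\cap e_i^\perp&&\text{if $i$ is small.}
\end{aligned}
\]

\begin{defn}
The \emph{tower} $B_u$ of a word $u=u_0\cdots u_m$ is the variety of sequences
of pairs $(U_j,W_j)_{0\le j\le m}$ in which
$U_0=\langle e_1,\ldots,e_r\rangle$, $W_0=U_0+\langle e_{u_0}\rangle$, and for
$j\ge1$ pair $j$ is obtained from pair $j-1$ by a $u_j$-move. Let
$\rho_u:B_u\to\Gr(r;n)$ send a sequence to $U_m$.
\end{defn}

By induction on $j$, every letter $i\notin\{u_0,\ldots,u_j\}$ satisfies
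\begin{equation}
\label{eq:unused}
e_i\in U_j\ \text{ if $i$ is small},\qquad
W_j\subseteq e_i^\perp\ \text{ if $i$ is large}.
\end{equation}
Consider move $j$, with letter $i=u_j$, from $(U,W)$ to $(U',W')$.
By~\eqref{eq:unused}, for either type of $i$ we have a plane
\begin{equation}
\label{eq:plane}
\frac{W+\langle e_i\rangle}{U\cap e_i^\perp}
=\frac{W\cap e_i^\perp}{U\cap e_i^\perp}\oplus\langle e_i\rangle
\cong W/U\oplus\CC.
\end{equation}
The move is the choice of an arbitrary line in this plane, namely the image of
$W'$ if $i$ is large and the image of $U'$ if $i$ is small. Hence forgetting
the last pair makes $B_u$ the bundle $\PP(W_{m-1}/U_{m-1}\oplus\CC)$ over
$B_{u_0\cdots u_{m-1}}$. In particular $B_u$ is smooth, projective and
irreducible of dimension $m$.

The two summands of~\eqref{eq:plane} give two special moves, which we call
\emph{idle} and \emph{reset}:
\begin{equation}
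\label{eq:special}
\begin{array}{l|l|l}
&\text{the line }W/U&\text{the line }\langle e_i\rangle\\ \hline
i\text{ large}&\text{idle: }W'=W&\text{reset: }W'=U+\langle e_i\rangle\\
i\text{ small}&\text{reset: }U'=W\cap e_i^\perp&\text{idle: }U'=U.
\end{array}
\end{equation}
Suppose $u'$ is obtained from $u$ by deleting some (possibly none) of
$u_1,\ldots,u_m$. We identify $B_{u'}$ with the locus in $B_u$ where the moves
of the deleted letters are idle, and call it a \emph{subtower}. On it, $\rho_u$
restricts to $\rho_{u'}$.

\section{Paving the quasisymmetric Grassmannian}
\label{sec:qgr}

For $A\in\binom{[n]}{r}$, the Schubert cell $\mathring X^A\subseteq\Gr(r;n)$
consists of the subspaces with a \emph{reduced echelon basis}
\[
e_a+\sum_{i<a,\ i\notin A}\ast\,e_i\qquad(a\in A).
\]
It is an affine space with the entries $\ast$ as coordinates. These cells
partition $\Gr(r;n)$, and when they are listed by increasing dimension every
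initial union is closed. Such a decomposition into affine spaces is an
\emph{affine paving}. The goal of this section is the following.

\begin{thm}
\label{thm:paving}
For every packed word $w=w_0\cdots w_m$, the map $\rho_w$ takes a dense open
subset of $B_w$ isomorphically onto $\QGr(r;n)\cap\mathring X^{A(w)}$, and this
set is an affine space of dimension $m$. These sets form an affine paving of
$\QGr(r;n)$.
\end{thm}

We prove this at the end of the section, after showing that the towers cover
$\QGr(r;n)$ and computing $\rho_u$ on one chart.

\subsection{Covering by towers}

\begin{prop}
\label{prop:cover}
We have $\QGr(r;n)=\bigcup_u\rho_u(B_u)$, the union over all words.
\end{prop}

\begin{proof}
Let $Y=\{(V_r,V_{r+1})\suchthat V_\bullet\in\QFl_n\}$, and let $Y_u$ be the set
of final pairs of points of $B_u$. We show that $Y=\bigcup_uY_u$ by induction
on $n$, for all $0\le r<n$. For $n\le2$ both sides are the set of all pairs, as
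one sees from the words $1$ and $21$.

Let $n\ge3$ and fix $i\in[n-1]$. For a subspace $P\subseteq\CC^{n-1}$, put
\[
\iota P=\epsilon_iP\oplus\langle e_i\rangle,\ \ r'=r-1\quad\text{if $i$ is small;}
\qquad
\iota P=\epsilon_iP,\ \ r'=r\quad\text{if $i$ is large.}
\]
Then $0\le r'<n-1$. By~\eqref{eq:unused}, applying $\iota$ and renumbering the
letters identifies the towers for $(r',n-1)$ with the towers for $(r,n)$ whose
words omit $i$. So by induction, as $V'_\bullet$ runs over $\QFl_{n-1}$, the
pair $(U,W)=(\iota V'_{r'},\iota V'_{r'+1})$ runs over the union of the $Y_u$
with $u$ omitting $i$. For the flags $V_\bullet$ satisfying~\eqref{eq:qfl}
there are three cases.
\begin{itemize}
\item If $i\ne r,r+1$, then $(V_r,V_{r+1})=(U,W)$.
\item If $i=r$, then $V_{r-1}=U\cap e_i^\perp$ and $V_{r+1}=W$, and $V_r$ is
arbitrary between them.
\item If $i=r+1$, then $V_r=U$ and $V_{r+2}=W+\langle e_i\rangle$, and
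$V_{r+1}$ is arbitrary between them.
\end{itemize}
In the last two cases $(V_r,V_{r+1})$ is the result of an arbitrary $i$-move
from $(U,W)$, possibly idle, and appending $i$ to $u$ gives a word $ui$.

Thus $Y$ is the union of the $Y_u$ for $u$ omitting some $i\in[n-1]$, together
with the $Y_{ui}$ when moreover $i\in\{r,r+1\}$. Every word occurs in this
union: one that contains all of $[n-1]$ has at least two letters, and its last
letter is less than $n$ and equal to $r$ or $r+1$.
\end{proof}

\subsection{Charts and echelon bases}

Let $C_u\subseteq B_u$ be the open set on which, for each $j\ge1$, move $j$ is
not a reset if $u_{j-1}$ and $u_j$ have the same type, and is not idle if they
have different types.

\begin{lem}
\label{lem:chart}
Let $u$ be proper. Then $C_u\cong\mathbb A^m$, with coordinates $t_i$ for
$i\in\{u_1,\ldots,u_m\}$ in which $U_m$ has the basis
\begin{equation}
\label{eq:echelon}
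\begin{aligned}
&e_{b_p}+t_{b_p}e_{a_{p-1}}+\sum_{i\in L_p\setminus b_p}t_ie_i+t_{a_p}e_{a_p}
&&\text{for }1\le p\le k,\\
&e_i+t_ie_{a_p}&&\text{for }i\in S_p\setminus a_p,\ 1\le p\le k,\\
&e_i&&\text{for small $i$ not in $u$.}
\end{aligned}
\end{equation}
The term $t_{b_p}e_{a_{p-1}}$ is omitted when $p=1$. Consequently $\rho_u$ maps
$C_u$ isomorphically onto a coordinate subspace of $\mathring X^{A(u)}$.
\end{lem}

\begin{proof}
We make the moves in order. We keep a basis of $U$, starting from
$e_1,\ldots,e_r$, and a vector $v$ with $W=U\oplus\langle v\rangle$, starting
from $e_{u_0}$. At each stage the basis contains $e_i$ for every small letter
$i$ not yet used, while the other basis vectors and $v$ involve only letters
already used.

If $i$ is the next letter, the two summands of~\eqref{eq:plane} are spanned by
$v$ and $e_i$. By~\eqref{eq:special}, the lines allowed in $C_u$ are
parametrized by $t_i\in\CC$ as follows.
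\[
\begin{array}{cc|c|c}
\text{previous letter}&i&\text{spanning vector}&\text{new }v\\ \hline
\text{large}&\text{large}&v+t_ie_i&v+t_ie_i\\
\text{large}&\text{small}&v+t_ie_i&e_i\\
\text{small}&\text{small}&e_i+t_iv&v\\
\text{small}&\text{large}&e_i+t_iv&e_i+t_iv
\end{array}
\]
When $i$ is small, the spanning vector replaces $e_i$ in the basis of $U$. We
have $v=e_{a_p}$ after each letter of $S_p$, and~\eqref{eq:echelon} follows.
This is a reduced echelon basis for the set $A(u)$, and each $t_i$ occurs as
exactly one of its entries.
\end{proof}

\begin{eg}
Let $r=4$ and $n=10$. The word $w=9\,8\,2\,3\,7\,6\,5\,4$ is packed, with
$\alpha(w)=(2,1,4)$ and $A(w)=\{1,3,7,9\}$. The basis~\eqref{eq:echelon} is
\[
e_9+t_8e_8+t_2e_2,\qquad e_7+t_7e_2+t_6e_6+t_5e_5+t_4e_4,\qquad
e_3+t_3e_2,\qquad e_1.
\]
\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
Let $V\in\QGr(r;n)$. By Proposition~\ref{prop:cover} we can choose a word $u$
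and a point of $B_u$ with $U_m=V$. Make this choice with $m$ as small as
possible. Then $u$ is proper, since a final large letter does not change $U$.
No move is idle, since its letter could be deleted.

Suppose that $u_{j-1}$ and $u_j$ have the same type and that move $j$ is a
reset. By~\eqref{eq:special}, its result depends only on $U_{j-1}$ if the
letters are large, and only on $W_{j-1}$ if they are small. If $j\ge2$, move
$j-1$ did not change this subspace, so pair $j$ is also the reset of pair
$j-2$. If $j=1$, the letters are large and pair $1$ is the initial pair for the
word $u_1\cdots u_m$. Either way $u_{j-1}$ could be deleted, a contradiction.
Hence our point lies in $C_u$.

Let $w$ be the packed word with $A(w)=A(u)$. By Lemma~\ref{lem:words}, the
basis~\eqref{eq:echelon} for $u$ is that for $w$ with $t_i=0$ for the letters
$i$ not in $u$. So $V\in\rho_w(C_w)$. Thus $\QGr(r;n)$ is the union of the
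affine spaces $\rho_w(C_w)$ over the packed words. By Lemmas~\ref{lem:words}
and~\ref{lem:chart}, exactly one of them lies in each Schubert cell, and the
theorem follows.
\end{proof}

\section{Cohomology}
\label{sec:cohomology}

We now prove Theorem~\ref{main}. Write $Q=\QGr(r;n)$, and for each word $u$ put
\[
[u]=(\rho_u)_*[B_u]\in H_{2m}(Q).
\]

\begin{fact}[{\cite[Example 19.1.11]{Ful}}]
\label{fact:paving}
If a complex projective variety, possibly reducible, has an affine paving, then
the classes of the cell closures form a $\ZZ$-basis of its homology.
\end{fact}

By Theorem~\ref{thm:paving}, the towers of the packed words map birationally
onto the cell closures of $Q$. So the $[w_\alpha]$ for $\alpha\in\Comp_{r,n}$
are a basis of $H_\bullet(Q)$, and $H^\bullet(Q)$ is its dual by the universal
coefficient theorem. Define a graded $\ZZ$-linear map
\[
\Phi:\QSym\to H^\bullet(Q),\qquad
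\langle\Phi(F_\alpha),[w_\beta]\rangle=\delta_{\alpha,\beta}
\quad\text{for }\beta\in\Comp_{r,n}.
\]
It is surjective, and its kernel is
$I=\operatorname{span}_\ZZ\{F_\alpha\suchthat\alpha\notin\Comp_{r,n}\}$.

\begin{thm}
\label{thm:ring}
The map $\Phi$ is a ring homomorphism. Hence $H^\bullet(Q)\cong\QSym/I$.
\end{thm}

The proof, in Section~\ref{sec:first}, compares the classes $[u]$ with the
degrees of quasisymmetric functions on $B_u$. We compute these in turn.

\subsection{Homology classes of towers}

\begin{lem}
\label{lem:class}
We have $[u]=[w_{\alpha(u)}]$ if $u$ is proper, and $[u]=0$ otherwise.
\end{lem}

\begin{proof}
If $u$ is not proper, then $\rho_u$ factors through $B_{u_0\cdots u_{m-1}}$,
which has smaller dimension.

Suppose $u$ is proper but not packed. Then there are a letter $i=u_j$ and a
letter $i'$ of the same type, not in $u$, with $i'=i+1$ if they are small and
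$i'=i-1$ if they are large. Let $u'$ and $u''$ be the words obtained by
replacing $i$ with $i'$ and with $i\,i'$ respectively. Finitely many
replacements $u\mapsto u'$ lead to $w_{\alpha(u)}$, so it suffices to show that
$[u]=[u']$.

Let $\GL_2(\CC)$ act on $\langle e_i,e_{i'}\rangle$ and fix the other basis
vectors. We claim that
\begin{equation}
\label{eq:sweep}
g\,\rho_u(B_u)\subseteq\rho_{u''}(B_{u''})\subseteq Q
\qquad\text{for all }g\in\GL_2(\CC).
\end{equation}
Apply $g$ to every pair of a point of $B_u$. It fixes $U_0$, it fixes the pairs
before pair $j$ by~\eqref{eq:unused}, and it carries $h$-moves to $h$-moves for
$h\ne i,i'$. So we obtain a point of $B_{u''}$ once we insert a suitable pair
just before $(gU_j,gW_j)$. If $j=0$, insert $(U_0,W_0)$. Otherwise let $(U,W)$
be pair $j-1$.
\begin{itemize}
\item If $i$ is large, then $gU_j=U$ and $gW_j=U+\langle v+se_{i'}\rangle$ for
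some $v\in W+\langle e_i\rangle$ and $s\in\CC$. Insert any pair $(U,W')$ with
$v\in W'\subseteq W+\langle e_i\rangle$.
\item If $i$ is small, then $gW_j=W$, and there is an $(r-1)$-plane $M$ with
$U\cap e_i^\perp\cap e_{i'}^\perp\subseteq M\subseteq gU_j\cap e_{i'}^\perp$.
Insert $(M+\langle e_{i'}\rangle,W)$.
\end{itemize}
This proves~\eqref{eq:sweep}. Now let $\tau\in\GL_2(\CC)$ exchange $e_i$ and
$e_{i'}$. Since $\GL_2(\CC)$ is path connected, $\rho_u$ and $\tau\rho_u$ are
homotopic as maps to $Q$. But $\tau$ induces an isomorphism $B_u\to B_{u'}$
with $\rho_{u'}\tau=\tau\rho_u$, so $[u]=[u']$.
\end{proof}

\subsection{Degrees of quasisymmetric functions}

\begin{fact}[{\cite{Ges84}; see~\cite[\S\S5.1--5.2]{GR}}]
\label{fact:qsym}
Evaluation at a finite list of elements of a commutative ring is a ring
homomorphism on $\QSym$, and is unchanged by inserting zeros in the list. The
kernel $I_k$ of $\QSym\to\QSym_k$ is spanned by the $F_\alpha$ with
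$\ell(\alpha)>k$.
\end{fact}

Regard $U_j$ and $W_j$ as vector bundles on $B_u$, and for $f\in\QSym$ define
classes in $H^\bullet(B_u)$ by
\[
x_j=c_1(U_{j-1})-c_1(U_j),\qquad y_j=-c_1(W_j/U_j),\qquad
f_u=f(x_1,\ldots,x_m).
\]

\begin{lem}
\label{lem:degree}
The degree $\int_{B_u}(F_\alpha)_u$ is $1$ if $u$ is proper and
$\alpha(u)=\alpha$, and is $0$ otherwise.
\end{lem}

\begin{proof}
Let $(z_1,\ldots,z_{m+1})=(x_1,\ldots,x_m,y_m)$, and for $D\subseteq[m]$ put
\[
P_D=\sum_{\substack{1\le i_1\le\cdots\le i_m\le i_{m+1}=m+1\\
i_j<i_{j+1}\text{ for }j\in D}}z_{i_1}\cdots z_{i_m}\in H^{2m}(B_u).
\]
We may assume $|\alpha|=m$, and then $(F_\alpha)_u=P_D$ for $D$ the set of all
partial sums of $\alpha$. So it suffices to show that $\int_{B_u}P_D$ is $1$ if
$D=\{j\suchthat u_j\text{ is small}\}$ and $0$ otherwise. We use induction on
$m$, the case $m=0$ being trivial.

Let $p:B_u\to B_{u_0\cdots u_{m-1}}$ be the projection, and write $y=y_{m-1}$
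and $\xl=(x_1,\ldots,x_{m-1})$. Let $-\xi$ and $-\eta$ be the first Chern
classes of the line chosen in~\eqref{eq:plane} by the last move and of the
quotient by that line. The Whitney formula gives $\xi+\eta=y$ and $\xi\eta=0$,
so $\xi^d=\xi y^{d-1}$ and $\eta^d=\eta y^{d-1}$ for $d\ge1$. Since $p_*1=0$,
$p_*\xi=1$ and $p_*\eta=-1$, every polynomial $g$ with coefficients from the
base satisfies
\begin{equation}
\label{eq:push}
p_*\,g(\xi,\eta)=\frac{g(y,0)-g(0,y)}{y},
\end{equation}
where the division is performed with $y$ an indeterminate.

If $u_m$ is small then $(x_m,y_m)=(\xi,\eta)$, because the image of $U_{m-1}$
in~\eqref{eq:plane} is the trivial summand. If $u_m$ is large then
$(x_m,y_m)=(0,\xi)$. For $f\in\QSym$ put $\partial f=(f(\xl,y)-f(\xl))/y$. As
$f$ ignores zeros,~\eqref{eq:push} gives
\[
\begin{array}{l|cc}
&u_m\text{ small}&u_m\text{ large}\\ \hline
p_*f(\xl,x_m)&\partial f&0\\
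p_*f(\xl,x_m,y_m)&0&\partial f.
\end{array}
\]
Take $f=F_\beta$, where $|\beta|=m$ and $\Des(\beta)=D\setminus\{m\}$. Then
$P_D=f(\xl,x_m)$ if $m\in D$, and $P_D=f(\xl,x_m,y_m)$ if $m\notin D$. Moreover
$\partial f$ is obtained by keeping the terms of $f(\xl,y)$ whose last factor
is $y$ and deleting that factor, so it is the class $P_{D\setminus\{m\}}$ on
the base. Therefore $p_*P_D=P_{D\setminus\{m\}}$ if the conditions ``$m\in D$''
and ``$u_m$ is small'' both hold or both fail, and $p_*P_D=0$ otherwise. This
completes the induction.
\end{proof}

\subsection{The first presentation}
\label{sec:first}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Lemmas~\ref{lem:class} and~\ref{lem:degree} show, by linearity in $f$, that
\begin{equation}
\label{eq:match}
\int_{B_u}\rho_u^*\Phi(f)=\langle\Phi(f),[u]\rangle=\int_{B_u}f_u
\qquad\text{for all words $u$ and all $f\in\QSym$.}
\end{equation}
On a subtower $B_{u'}\subseteq B_u$, the classes $x_j$ of the deleted letters
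vanish, and the others restrict in order to the corresponding classes for $u'$.
By Fact~\ref{fact:qsym}, $f_u$ restricts to $f_{u'}$. Applying~\eqref{eq:match}
to each $u'$, we find that $\rho_u^*\Phi(f)-f_u$ has degree zero on every
subtower.

Any class $\gamma\in H^\bullet(B_u)$ with this property is zero. This is clear
for $m=0$. For $m>0$, write $\gamma=p^*\gamma_0+\xi\,p^*\gamma_1$ by the
projective bundle theorem. The degree of $\gamma_1$ on a subtower $B_{u'}$ of
the base is the degree of $\gamma$ on $p^{-1}B_{u'}=B_{u'u_m}$, so $\gamma_1=0$
by induction. Then $\gamma_0$ is the restriction of $\gamma$ to the subtower
$B_{u_0\cdots u_{m-1}}$, so $\gamma_0=0$ by induction as well.

Thus $\rho_u^*\Phi(f)=f_u$, and each $\rho_u^*\Phi$ is a ring homomorphism. The
ring homomorphism $(\rho_u^*)_u:H^\bullet(Q)\to\prod_uH^\bullet(B_u)$ is
injective, because the $[u]$ span $H_\bullet(Q)$ and $H^\bullet(Q)$ is its
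dual. Hence $\Phi$ is a ring homomorphism.
\end{proof}

In particular $I$ is an ideal. It contains $I_r$, so $I/I_r$ is an ideal of
$\QSym_r$ with $\ZZ$-basis
\[
\{F_\alpha(x_1,\ldots,x_r)\suchthat\ell(\alpha)\le r,\ \alpha\notin\Comp_{r,n}\},
\]
and the quotient by it is $H^\bullet(Q)$. This proves the first isomorphism and
the last sentence of Theorem~\ref{main}.

\subsection{The second presentation}

What remains is algebra. We argue as one does for symmetric functions, where
the antipode transposes Young diagrams.

\begin{fact}[{\cite{MR95}; see~\cite[\S\S5.1--5.2]{GR}}]
\label{fact:antipode}
The ring $\QSym$ is a commutative connected graded Hopf algebra, whose
coproduct $\Delta f$ evaluates $f$ on one list of variables followed by
another. Its antipode $\mathsf S$ is the ring automorphism
$\mathsf S(F_\alpha)=(-1)^{|\alpha|}F_{\alpha^t}$, where $\alpha^t$ is the
composition of the transposed ribbon.
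\end{fact}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $J\subset\QSym\otimes\QSym$ be the ideal generated by the elements
$\Delta f-f(0)$. The third ring in Theorem~\ref{main} is
\begin{equation}
\label{eq:third}
(\QSym\otimes\QSym)\big/(J+I_r\otimes\QSym+\QSym\otimes I_{n-r}).
\end{equation}
The ring homomorphism $\mu:\QSym\otimes\QSym\to\QSym$ given by
$f\otimes g\mapsto f\,\mathsf S(g)$ kills $J$, by the antipode axiom, and is
bijective on $\QSym\otimes1$. If $g$ is homogeneous of positive degree, then
$\Delta g\in J$ is $1\otimes g$ plus terms whose second factor has lower
degree. By induction on that degree, $\QSym\otimes\QSym=J+\QSym\otimes1$. Hence
$\mu$ is onto with kernel $J$, and it identifies~\eqref{eq:third} with
\[
\QSym\big/(I_r+\mathsf S(I_{n-r})).
\]
Now $I_r$ is spanned by the $F_\alpha$ whose ribbons have more than $r$ rows,
and $\mathsf S(I_{n-r})$ by those whose ribbons have more than $n-r$ columns.
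Their sum is $I$, so Theorem~\ref{thm:ring} finishes the proof.
\end{proof}

\end{document}
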